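\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\I}{{\rm i}}
\newcommand{\e}{{\rm e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\inner}[2]{\left\langle#1,#2\right\rangle}
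\newcommand{\cc}[1]{\overline{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title{A short construction of the functional model for boundary-value problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{47A45, 47A20, 47F05}
\keywords{Functional model; Self-adjoint dilation; Ryzhov triples; Weyl function}

\begin{abstract}
We give a short, self-contained proof of the theorem of Cherednichenko, Kiselev and Silva that represents the dilation of a dissipative boundary-value problem as multiplication in Pavlov's two-component space, and of their resolvent formulae for other boundary conditions. The unitary map comes from one Green's identity and one scalar contour integral. The Hardy-class estimate on which the original proof rests becomes a corollary.
\end{abstract}

\maketitle

\section{Introduction}

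A system that loses energy through its boundary can be made conservative by attaching channels along which the energy arrives and leaves. This idea underlies the scattering theory of Lax and Phillips \cite{LP} and the model theory of Sz.-Nagy and Foias \cite{SzNF}. Pavlov \cite{Pavlov1,Pavlov2} gave it a form suited to differential operators: the enlarged, self-adjoint operator becomes multiplication by the independent variable in a space of two-component functions with the weight
\begin{equation}
\label{weight}
W=\begin{pmatrix}I&S^*\\ S&I\end{pmatrix},
\end{equation}
where $S$ is the characteristic function. Naboko \cite{Naboko} showed how to represent non-dissipative operators in the same space, and Ryzhov \cite{Ryzhov07} adapted his method to extensions of symmetric operators. Cherednichenko, Kiselev and Silva \cite{CKS} then treated boundary-value problems (BVP) for partial differential equations, in the framework of \cite{Ryzhov20}. Their main results are an explicit unitary map $\Phi$ onto Pavlov's space \cite[Theorem 4.7]{CKS} and formulae in that space for the resolvents of BVP with conditions $\alpha\Gamma_0u+\beta\Gamma_1u=0$ \cite[Theorem 6.2]{CKS}.

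The proof in \cite{CKS} follows Naboko's scheme. It computes the resolvent of the dilation, proves a Hardy-class estimate for boundary traces, and uses it to define two auxiliary maps $\mathscr{F}_\pm$. The map $\Phi$ is prescribed on test vectors, after which its relation to $\mathscr{F}_\pm$, its isometry, its intertwining property and the resolvent formulae are verified by separate calculations. The later construction of Brown, Marletta, Naboko and Wood \cite{BMNW}, which covers general maximal dissipative operators, also relies on a Hardy-class estimate and test vectors. Two other routes to a model are known. The coordinate-free approach \cite{NV,Solomyak} goes through the Cayley transform and the structure theory of unitary dilations. The de Branges--Rovnyak approach, see \cite{BKS}, identifies the original space with a reproducing kernel space, from which one still has to pass to the dilation and to Pavlov's space.

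In the present paper we prove both theorems of \cite{CKS} from a single observation. Disconnect the channels from the system, and take as boundary datum the amount $\xi$ by which a vector violates the junction conditions. The Weyl function of the resulting BVP is a bounded triangular matrix whose jump across the real line is $\I W$. By the residue theorem, the solutions of this BVP then have the same inner products as the Cauchy kernels $\xi/(\cdot-z)$ have in Pavlov's space, up to a constant factor. This defines $\Phi$. It is onto because the Cauchy kernels span a dense set, and it intertwines the resolvents because both families satisfy the resolvent identity. Apart from elementary operator theory, we use only the Paley--Wiener theorem and the basic facts on boundary values of analytic functions stated in Section \ref{sec:model}.

The two general ideas behind this argument are not new. The first is that a Weyl function (or $Q$-function) determines the inner products of deficiency elements, and thereby a model for the operator; see Langer and Textorius \cite{LT} and Derkach and Malamud \cite{DM91,DM95}. The second is to treat a dilation as a coupling of two operators through their boundary values, see \cite{DHMS} and especially Behrndt, Malamud and Neidhardt \cite{BMN}. Cauchy kernels also occur as the images of the test vectors in Naboko's scheme. Our contribution is the choice of boundary operators in which these ideas produce the weight \eqref{weight} directly, and the resulting derivation of the resolvent formulae.

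The paper is organised as follows. Section \ref{sec:triples} describes the setting and proves the facts about it that we need. In Section \ref{sec:dilation} we solve the disconnected problem and deduce the properties of the dilation. Section \ref{sec:model} contains the model theorem. The boundary traces of resolvents are found in Section \ref{sec:traces}, and the resolvent formulae follow in Section \ref{sec:resolvents}. Section \ref{sec:inner} specialises them to inner characteristic functions.

\section{Ryzhov triples and the operators of BVP}
\label{sec:triples}

The material of this section is known, see \cite{Ryzhov20}; we include the proofs. Inner products are linear in the first argument, the letters $z,w$ denote non-real numbers, and a set is called \emph{total} if its linear span is dense.

Let $A_0$ be a self-adjoint operator in a separable Hilbert space $\cH$, with $0\in\rho(A_0)$. Let $\Lambda$ be a self-adjoint operator in a Hilbert space $\cE$, and let $\Pi:\cE\to\cH$ be bounded and injective, with $\dom(A_0)\cap\ran(\Pi)=\{0\}$. Then $\ran(\Pi^*)$ is dense in $\cE$, so $\cE$ is separable. On the set $\cD:=\dom(A_0)\dotplus\Pi\dom(\Lambda)$ define\footnote{In \cite{CKS,Ryzhov20} the operators $A$ and $\Gamma_0$ are defined for all $\phi\in\cE$. Only their restrictions to $\cD=\dom(\Gamma_1)$ enter the theorems in question.}
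\[
Au:=f,\qquad\Gamma_0u:=\phi,\qquad\Gamma_1u:=\Pi^*f+\Lambda\phi,\qquad\text{where }u=A_0^{-1}f+\Pi\phi,
\]
and put $\Gamma_\pm:=(\Gamma_1\pm\I\Gamma_0)/\sqrt2$. For $u,v\in\cD$ one has Green's identity
\begin{equation}
\label{green}
\inner{Au}{v}-\inner{u}{Av}=\inner{\Gamma_1u}{\Gamma_0v}-\inner{\Gamma_0u}{\Gamma_1v}
=\I\inner{\Gamma_+u}{\Gamma_+v}-\I\inner{\Gamma_-u}{\Gamma_-v}.
\end{equation}
Indeed, if $v=A_0^{-1}f_1+\Pi\phi_1$, the first two expressions both equal $\inner{f}{\Pi\phi_1}-\inner{\Pi\phi}{f_1}$, and the third expands to the second.

The solution operator and the $M$-function are
\[
\gamma(z):=(I-zA_0^{-1})^{-1}\Pi,\qquad M(z):=\Lambda+z\Pi^*\gamma(z),\qquad\dom(M(z))=\dom(\Lambda).
\]
The equation $Au=zu$ says that $u=zA_0^{-1}u+\Pi\phi$ with $\phi\in\dom(\Lambda)$. Its solutions are therefore the vectors $u=\gamma(z)\phi$, $\phi\in\dom(\Lambda)$, and for them $\Gamma_0u=\phi$, $\Gamma_1u=M(z)\phi$.

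The function $M(z)-\Lambda$ is analytic with values in the bounded operators, and $M(z)^*=M(\cc z)$. By \eqref{green}, $\im\inner{M(z)\phi}{\phi}=\im z\,\|\gamma(z)\phi\|^2$. Hence, for $z\in\CC_\pm$, the closed operator $M(z)\pm\I$ and its adjoint are both bounded below, so $M(z)\pm\I$ has a bounded inverse on $\cE$, analytic in $z$. Set
\[
G(z):=\sqrt2\,\gamma(z)(M(z)\pm\I)^{-1},\quad z\in\CC_\pm,\qquad\quad
S(z):=I-2\I(M(z)+\I)^{-1},\quad z\in\CC_+,
\]
and write $S^*(\cc z):=S(\cc z)^*=I+2\I(M(z)-\I)^{-1}$ for $z\in\CC_-$. Then $G(z)$ maps $\cE$ onto $\ker(A-z)$, and
\begin{equation}
\label{traces-G}
\begin{aligned}
\Gamma_+G(z)&=I,&\Gamma_-G(z)&=S(z),&\qquad z&\in\CC_+,\\
\Gamma_+G(z)&=S^*(\cc z),&\quad\Gamma_-G(z)&=I,&z&\in\CC_-.
\end{aligned}
\end{equation}
The \emph{characteristic function} $S$ is contractive, since \eqref{green} gives $\|a\|^2-\|S(z)a\|^2=2\im z\,\|G(z)a\|^2$.

Consider now a boundary condition $\alpha\Gamma_0u+\beta\Gamma_1u=0$, where $\beta$, $\beta^{-1}$ and $B:=\beta^{-1}\alpha$ are bounded on $\cE$. Let $A_{\alpha\beta}$ be the restriction of $A$ to $\ker(\Gamma_1+B\Gamma_0)$, and let $\cQ_B$ be the set of non-real $z$ with $0\in\rho(B+M(z))$. The solutions of $(A-z)u=h$ are $u=(A_0-z)^{-1}h+\gamma(z)\phi$. Since $\Gamma_1(A_0-z)^{-1}=\Pi^*A_0(A_0-z)^{-1}=\gamma(\cc z)^*$, the boundary condition reads $(B+M(z))\phi=-\gamma(\cc z)^*h$. Thus $\cQ_B\subset\rho(A_{\alpha\beta})$ and
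\begin{equation}
\label{krein}
(A_{\alpha\beta}-z)^{-1}=(A_0-z)^{-1}-\gamma(z)(B+M(z))^{-1}\gamma(\cc z)^*,\qquad z\in\cQ_B,
\end{equation}
which is the formula used to define $A_{\alpha\beta}$ in \cite{CKS}. The choice $B=-\I I$ gives the operator $L:=A\vert_{\ker(\Gamma_-)}$. It is dissipative by \eqref{green}, and $\CC_-\subset\cQ_{-\I I}\subset\rho(L)$. Taking adjoints in \eqref{krein} shows that $L$ is densely defined and that $L^*$ corresponds to $B=\I I$.

The symmetric operator $\widetilde A:=A_0\vert_{\ker(\Gamma_1)}$ is called \emph{simple} if it has no nonzero reducing subspace in which it is self-adjoint. We need one direction of Kre\u\i n's criterion \cite{Krein}.

\begin{lemma}
\label{lem:simple}
If $\widetilde A$ is simple, then the union of the sets $\ker(A-z)$, $z\in\CC\setminus\R$, is total in $\cH$.
\end{lemma}

\begin{proof}
As $\dom(\Lambda)$ is dense, the closed span $\cH_1$ of these sets is the closed span of all $\ran(\gamma(z))$. Letting $z\to0$, we see that it contains $\ran(\Pi)$. The identity $(z-w)(A_0-z)^{-1}\gamma(w)=\gamma(z)-\gamma(w)$, together with continuity at $w=z$, shows that $\cH_1$ is invariant under every $(A_0-z)^{-1}$. Hence $\cH_1^\perp$ reduces $A_0$. For $u\in\dom(A_0)\cap\cH_1^\perp$ we have $\Gamma_1u=\Pi^*A_0u=0$. So $\cH_1^\perp$ reduces $\widetilde A$ to a self-adjoint operator, and must be trivial.
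\end{proof}

\section{The self-adjoint dilation and its Weyl function}
\label{sec:dilation}

In the space $\sH:=L^2(\R_-,\cE)\oplus\cH\oplus L^2(\R_+,\cE)$ consider the operator
\[
\sT(v_-,u,v_+)^\top:=(\I v_-',Au,\I v_+')^\top,\qquad v_\pm\in W^1_2(\R_\pm,\cE),\quad u\in\cD,
\]
with no conditions linking the three components. For $\fu=(v_-,u,v_+)^\top\in\dom(\sT)$ put
\[
p\fu:=\binom{\Gamma_+u}{v_-(0)},\qquad q\fu:=\binom{v_+(0)}{\Gamma_-u},\qquad\quad
J_0:=q-p,\qquad J_1:=\frac{q+p}{2\I}.
\]
Integration by parts on $\R_\pm$ and \eqref{green} give, for $\fu,\fv\in\dom(\sT)$,
\begin{equation}
\label{big-green}
\inner{\sT\fu}{\fv}-\inner{\fu}{\sT\fv}=\I\inner{p\fu}{p\fv}-\I\inner{q\fu}{q\fv}
=\inner{J_1\fu}{J_0\fv}-\inner{J_0\fu}{J_1\fv}.
\end{equation}
The operator $\sA$ of \cite{CKS} is defined by the junction conditions $v_\pm(0)=\Gamma_\pm u$, that is,
\[
\sA:=\sT\vert_{\ker(J_0)}.
\]

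We regard $\cH$ and $L^2(\R_\pm,\cE)$ as subspaces of $\sH$. In particular, for $u\in\cD$ one has $\sT u=Au$ and $J_0u=(-\Gamma_+u,\Gamma_-u)^\top$. By \emph{exponentials} we mean the functions $\e^{-\I zx}a\in L^2(\R_\pm,\cE)$, where $a\in\cE$ and $z\in\CC_\mp$. They are total in $L^2(\R_\pm,\cE)$, by the uniqueness theorem for the Laplace transform.

\begin{lemma}
\label{lem:solve}
For each $\xi=(a,b)^\top\in\cE\oplus\cE$, the problem $\sT\fu=z\fu$, $J_0\fu=\xi$ has the unique solution
\begin{equation}
\label{E}
E(z)\xi:=\begin{cases}
-\bigl(\e^{-\I zx}(S(z)a+b),\ G(z)a,\ 0\bigr)^\top,&z\in\CC_+,\\[0.3em]
\bigl(0,\ G(z)b,\ \e^{-\I zx}(a+S^*(\cc z)b)\bigr)^\top,&z\in\CC_-.
\end{cases}
\end{equation}
The corresponding Weyl function $\sM(z):=J_1E(z)$ is given by
\begin{equation}
\label{weyl}
\sM(z)=\frac{\I}{2}\begin{pmatrix}I&0\\2S(z)&I\end{pmatrix},\quad z\in\CC_+,\qquad\quad
\sM(z)=-\frac{\I}{2}\begin{pmatrix}I&2S^*(\cc z)\\0&I\end{pmatrix},\quad z\in\CC_-.
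\end{equation}
\end{lemma}

\begin{proof}
For $z\in\CC_+$, the elements of $\ker(\sT-z)$ are $\fu=(\e^{-\I zx}t,G(z)s,0)^\top$ with $s,t\in\cE$. By \eqref{traces-G}, $p\fu=(s,t)^\top$ and $q\fu=(0,S(z)s)^\top$, so $J_0\fu=\xi$ means that $s=-a$, $t=-S(z)a-b$. For $z\in\CC_-$, they are $\fu=(0,G(z)s,\e^{-\I zx}t)^\top$, with $p\fu=(S^*(\cc z)s,0)^\top$ and $q\fu=(t,s)^\top$, so that $s=b$, $t=a+S^*(\cc z)b$. Adding $p\fu$ and $q\fu$ gives \eqref{weyl}.
\end{proof}

Recall that a self-adjoint operator $\sA$ is a \emph{dilation} of $L$ if $P_\cH(\sA-z)^{-1}\vert_\cH=(L-z)^{-1}$ for $z\in\CC_-$, where $P_\cH$ is the orthogonal projection onto $\cH$. It is \emph{minimal} if the vectors $(\sA-z)^{-1}h$, $h\in\cH$, $z\in\CC\setminus\R$, are total in $\sH$.

\begin{theorem}[{\it cf.} {\cite[Theorem 3.3]{CKS}}]
\label{thm:dilation}
The operator $\sA$ is self-adjoint, dilates $L$, and is minimal. Moreover,
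\begin{equation}
\label{decomposition}
\fu=(\sA-z)^{-1}(\sT-z)\fu+E(z)J_0\fu,\qquad\fu\in\dom(\sT),\quad z\in\CC\setminus\R.
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{big-green}, $\sA$ is symmetric. The operator $\sT-z$ is onto, because $\sT$ extends the orthogonal sum of $A_0$ and the self-adjoint operator $\I\,d/dx$ in $L^2(\R,\cE)$. For $\fu\in\dom(\sT)$, the vector $\fu-E(z)J_0\fu$ lies in $\dom(\sA)$ and has the same image under $\sT-z$ as $\fu$. Hence $\sA-z$ is onto for every non-real $z$. It follows that $\sA$ is densely defined and self-adjoint, and that \eqref{decomposition} holds.

If $z\in\CC_-$ and $u=(L-z)^{-1}h$, then $(0,u,\e^{-\I zx}\Gamma_+u)^\top$ lies in $\dom(\sA)$, and $\sA-z$ maps it to $h$. Thus $\sA$ is a dilation of $L$.

The closed span $\sH_1$ of the vectors $(\sA-z)^{-1}h$ contains $\cH$, since $-\I y(\sA-\I y)^{-1}\to I$ strongly as $y\to\infty$. By \eqref{decomposition}, it contains $E(z)J_0\cD$. The pairs $(\Gamma_0u,\Gamma_1u)=(\phi,\Pi^*f+\Lambda\phi)$ are dense in $\cE\oplus\cE$, as $\dom(\Lambda)$ and $\ran(\Pi^*)$ are dense in $\cE$. So $J_0\cD$ is dense too, and $\sH_1\supset\ran(E(z))=\ker(\sT-z)$. Therefore $\sH_1$ contains all exponentials, and $\sH_1=\sH$.
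\end{proof}

\section{Spectral form of the model}
\label{sec:model}

We use the following classical facts, see \cite[Chapter 4]{RR} and \cite[Chapter V]{SzNF}. Being analytic and contractive, $S$ has strong limits $S(k):=S(k+\I0)$ for almost all $k\in\R$; consequently $S(k+\I\epsilon)^*$ tends weakly to $S^*(k):=S(k)^*$. Functions in the Hardy classes $H^2_\pm(\cE)$ of $\CC_\pm$ have boundary values almost everywhere and are determined by them. With this identification $L^2(\R,\cE)=H^2_+(\cE)\oplus H^2_-(\cE)$, and the Fourier transform $\widehat v(k):=(2\pi)^{-1/2}\int\e^{\I kx}v(x)\,dx$ maps $L^2(\R_\pm,\cE)$ unitarily onto $H^2_\pm(\cE)$. For exponentials, direct integration gives
\begin{equation}
\label{fourier}
v=\pm\e^{-\I zx}a\in L^2(\R_\pm,\cE)\quad\Longrightarrow\quad\widehat v=\frac{c\,a}{\cdot-z},\qquad c:=\frac{\I}{\sqrt{2\pi}}.
\end{equation}
In particular, the Cauchy kernels $a/(\cdot-z)$ are total in $L^2(\R,\cE)$.

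Pavlov's space $\fH$ is obtained from $L^2(\R,\cE\oplus\cE)$ by factoring out the null vectors of the form $\int_\R\inner{W\fg}{\fg}dk$, with $W$ as in \eqref{weight}, and completing.\footnote{Starting from all measurable functions on which the form is finite gives the same space, as one sees by truncation.} Since $0\le W\le2I$, the natural map $L^2(\R,\cE\oplus\cE)\to\fH$ is bounded, and its range is dense. Multiplication by $(\cdot-z)^{-1}$ extends to a bounded operator on $\fH$. As is customary, all elements of $\fH$ are written as $\fg=(\widetilde g,g)^\top$. Put
\[
\fg_-:=\widetilde g+S^*g,\qquad\fg_+:=S\widetilde g+g.
\]
For $\widetilde g,g\in L^2(\R,\cE)$ one has, pointwise,
\begin{equation}
\label{squares}
\inner{W\fg}{\fg}=\|\fg_-\|^2+\|g\|^2-\|S^*g\|^2=\|\fg_+\|^2+\|\widetilde g\|^2-\|S\widetilde g\|^2,
\end{equation}
so the maps $\fg\mapsto\fg_\pm$ extend to contractions from $\fH$ to $L^2(\R,\cE)$. The inner product of $\fg\in\fH$ with a square-integrable pair $(\widetilde f,f)^\top$ equals $\langle\fg_-,\widetilde f\rangle_{L^2}+\langle\fg_+,f\rangle_{L^2}$. Hence $\fg$ is determined by $\fg_-$ and $\fg_+$, and for $\fD_+:=(H^2_+(\cE),0)^\top$, $\fD_-:=(0,H^2_-(\cE))^\top$ one has
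\begin{equation}
\label{K}
K:=(\fD_-+\fD_+)^\perp=\bigl\{\fg\in\fH:\ \fg_-\in H^2_-(\cE),\ \fg_+\in H^2_+(\cE)\bigr\}.
\end{equation}
We denote by $P_K$ the orthogonal projection onto $K$. The construction rests on the next lemma.

\begin{lemma}
\label{lem:gram}
For all $z,w\in\CC\setminus\R$ and $\xi,\eta\in\cE\oplus\cE$,
\[
\inner{E(z)\xi}{E(w)\eta}_\sH=\frac1{2\pi}\int_\R\frac{\inner{W(k)\xi}{\eta}}{(k-z)(k-\cc w)}\,dk
=\inner{\frac{c\,\xi}{\cdot-z}}{\frac{c\,\eta}{\cdot-w}}_\fH.
\]
\end{lemma}

\begin{proof}
The second equality is the definition of the inner product in $\fH$. Both sides of the first are continuous in $z$, so we may assume $z\ne\cc w$. By \eqref{weyl}, the scalar function $m(\lambda):=\inner{\sM(\lambda)\xi}{\eta}$ is bounded and analytic in $\CC\setminus\R$, and
\begin{equation}
\label{jump}
m(k+\I0)-m(k-\I0)=\I\inner{W(k)\xi}{\eta}\quad\text{for a.e. }k\in\R.
\end{equation}
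For small $\epsilon>0$ we have
\[
\inner{E(z)\xi}{E(w)\eta}=\frac{m(z)-m(\cc w)}{z-\cc w}
=\frac1{2\pi\I}\biggl(\int_{\R+\I\epsilon}-\int_{\R-\I\epsilon}\biggr)\frac{m(\lambda)\,d\lambda}{(\lambda-z)(\lambda-\cc w)}.
\]
Here the first equality is \eqref{big-green} for $\fu=E(z)\xi$, $\fv=E(w)\eta$, since $\sM(w)^*=\sM(\cc w)$. The second is the residue theorem. Indeed, the integrand is $O(|\lambda|^{-2})$, so the upper line can be closed upwards and the lower one downwards, and each pole is then encircled once anticlockwise, whichever half-plane it lies in. It remains to let $\epsilon\to0$, using \eqref{jump} and dominated convergence.
\end{proof}

From now on we assume, as in \cite{CKS}, that $\widetilde A$ is simple.

\begin{theorem}[{\it cf.} {\cite[Theorem 4.7]{CKS}}]
\label{thm:model}
There is a unique unitary operator $\Phi$ from $\sH$ onto $\fH$ such that
\begin{equation}
\label{Phi}
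\Phi E(z)\xi=\frac{c\,\xi}{\cdot-z},\qquad\xi\in\cE\oplus\cE,\quad z\in\CC\setminus\R.
\end{equation}
It satisfies $\Phi(v_-,0,v_+)^\top=(\widehat v_+,\widehat v_-)^\top$ and $\Phi\cH=K$, and
\begin{align}
(\sA-z)^{-1}&=\Phi^*(\cdot-z)^{-1}\Phi,&&z\in\CC\setminus\R,\label{model-A}\\
(L-z)^{-1}&=\Phi^*P_K(\cdot-z)^{-1}\Phi\vert_\cH,&&z\in\CC_-.\label{model-L}
\end{align}
\end{theorem}

\begin{proof}
The vectors $E(z)\xi$ include all exponentials and all elements of $\ker(A-z)$, so they are total in $\sH$ by Lemma \ref{lem:simple}. The Cauchy kernels $c\,\xi/(\cdot-z)$ are total in $\fH$. By Lemma \ref{lem:gram} the two families have the same inner products, so \eqref{Phi} extends uniquely to a unitary operator.

Taking $\fu=E(w)\xi$, $w\ne z$, in \eqref{decomposition} and applying $\Phi$, we obtain
\[
\Phi(\sA-z)^{-1}E(w)\xi=\frac{\Phi E(w)\xi-\Phi E(z)\xi}{w-z}=\frac{c\,\xi}{(\cdot-z)(\cdot-w)}=\frac{\Phi E(w)\xi}{\cdot-z}.
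\]
The outer terms agree for $w=z$ as well, by continuity, and \eqref{model-A} follows.

Take $\xi=(a,0)^\top$, $z\in\CC_-$, or $\xi=(0,b)^\top$, $z\in\CC_+$, in \eqref{E}. Comparison of \eqref{Phi} with \eqref{fourier} shows that $\Phi(v_-,0,v_+)^\top=(\widehat v_+,\widehat v_-)^\top$ for exponentials, and hence for all $v_\pm$. Thus $\Phi L^2(\R_\pm,\cE)=\fD_\pm$ and, by unitarity, $\Phi\cH=K$. Now \eqref{model-L} follows from \eqref{model-A} and Theorem \ref{thm:dilation}.
\end{proof}

We check in Corollary \ref{cor:F} below that $\Phi$ is the same map as in \cite{CKS}.

\section{Boundary traces in the model space}
\label{sec:traces}

Put $\chi_B^\pm:=(\I I\pm B)/(2\I)$, so that $\chi_B^++\chi_B^-=I$, and consider the bounded analytic functions\footnote{These are the expressions of \cite[Lemma 6.1]{CKS}. The formula for $\widehat\Theta_B^{-1}$ printed in \cite[Lemma 5.4]{CKS} differs by a sign. The case $B=\I I$, in which that lemma requires $\widehat\Theta_B=I$, shows that the sign used here is the intended one.}
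\begin{align*}
\Theta_B(z)&:=\chi_B^-+S^*(\cc z)\chi_B^+=I+(M(z)-\I)^{-1}(B+\I),&&z\in\CC_-,\\
\widehat\Theta_B(z)&:=S(z)\chi_B^-+\chi_B^+=I+(M(z)+\I)^{-1}(B-\I),&&z\in\CC_+.
\end{align*}
Their values are boundedly invertible for $z\in\cQ_B$. Indeed, the operators $X=(M(z)\mp\I)^{-1}$, $Y=(B+M(z))^{-1}$ and $V=B\pm\I$ satisfy $X-Y=XVY=YVX$, whence $(I+XV)^{-1}=I-YV$.

\begin{lemma}
\label{lem:traces}
Let $z\in\cQ_B$ and $h\in\cH$. Put $u:=(A_{\alpha\beta}-z)^{-1}h$, $\fg:=\Phi h$ and $\psi:=-\pi^{-1/2}\Gamma_0u$. Then
\begin{equation}
\label{exact}
\Phi u=\frac{\fg}{\cdot-z}-\frac1{\cdot-z}\binom{\chi_B^-\psi}{\chi_B^+\psi},\qquad\quad
\psi=\begin{cases}\Theta_B(z)^{-1}\fg_-(z),&z\in\CC_-,\\[0.2em]
\widehat\Theta_B(z)^{-1}\fg_+(z),&z\in\CC_+.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The condition $\Gamma_1u=-B\Gamma_0u$ gives $\Gamma_\pm u=\pm\I\sqrt2\,\chi_B^\mp\Gamma_0u$, that is, $cJ_0u=-(\chi_B^-\psi,\chi_B^+\psi)^\top$. The first formula is therefore the image under $\Phi$ of \eqref{decomposition} with $\fu=u$. It implies that, almost everywhere on $\R$,
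\begin{equation}
\label{rows}
(\cdot-z)(\Phi u)_-=\fg_--\Theta_B(\cdot)\psi,\qquad(\cdot-z)(\Phi u)_+=\fg_+-\widehat\Theta_B(\cdot)\psi.
\end{equation}
Let $z\in\CC_-$, and divide the first identity by $\cdot-\cc z$. Since $\Phi u,\fg\in K$ and $\Theta_B$ is bounded, all three terms then belong to $H^2_-(\cE)$, see \eqref{K}. So the identity holds throughout $\CC_-$, and at the point $z$ it reads $\fg_-(z)=\Theta_B(z)\psi$. For $z\in\CC_+$, the second identity gives $\fg_+(z)=\widehat\Theta_B(z)\psi$ in the same way.
\end{proof}

Relations of the type \eqref{rows} also describe the action of the de Branges--Rovnyak model, {\it cf.} \cite[Theorem 1.1]{BKS}.

\begin{corollary}
\label{cor:F}
For $v\in\cH$, the functions $\Gamma_0(L-\cdot)^{-1}v$ and $\Gamma_0(L^*-\cdot)^{-1}v$ belong to $H^2_-(\cE)$ and $H^2_+(\cE)$, respectively, with norms at most $\sqrt\pi\|v\|$. For $\fv=(v_-,v,v_+)^\top\in\sH$,
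\begin{equation}
\label{F}
\begin{aligned}
(\Phi\fv)_-&=-\pi^{-1/2}\,\Gamma_0\bigl(L-(\cdot-\I0)\bigr)^{-1}v+S^*\widehat v_-+\widehat v_+,\\
(\Phi\fv)_+&=-\pi^{-1/2}\,\Gamma_0\bigl(L^*-(\cdot+\I0)\bigr)^{-1}v+\widehat v_-+S\widehat v_+.
\end{aligned}
\end{equation}
\end{corollary}

\begin{proof}
As $\Theta_{-\I I}=\widehat\Theta_{\I I}=I$, Lemma \ref{lem:traces} shows that the two functions are $-\sqrt\pi(\Phi v)_-$ and $-\sqrt\pi(\Phi v)_+$. The bounds hold because the maps $\fg\mapsto\fg_\pm$ are contractions. The terms with $v_\pm$ come from Theorem \ref{thm:model}.
\end{proof}

\begin{remark}
The right-hand sides of \eqref{F} are $\mathscr{F}_+\fv$ and $\mathscr{F}_-\fv$ in the notation of \cite{CKS}. Thus \eqref{F} is the identity $W\Phi=(\mathscr{F}_+,\mathscr{F}_-)^\top$ of \cite[Lemma 4.2]{CKS}, which determines $\Phi$ uniquely. On the test vectors of that lemma, \eqref{Phi} and \eqref{traces-G} give
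\[
\Phi\bigl(G(z_+)w_++G(z_-)w_-\bigr)=\frac{c}{\cdot-z_+}\binom{-w_+}{S(z_+)w_+}+\frac{c}{\cdot-z_-}\binom{-S^*(\cc z_-)w_-}{w_-},
\qquad z_\pm\in\CC_\pm,\ w_\pm\in\cE.
\]
In the arXiv text of \cite{CKS} the last term has the opposite sign. This is a slip: the second resolvent identity is applied there with $M(z)-M(z_-)$ in place of $M(z_-)-M(z)$. The sign above is the one for which \eqref{F} holds.
\end{remark}

\section{Functional model for general boundary conditions}
\label{sec:resolvents}

The resolvent formulae are now immediate. No condition on the spectrum of $\Lambda$ is required, whereas \cite[Section 6]{CKS} assumes it to be discrete.

\begin{theorem}[{\it cf.} {\cite[Theorem 6.2]{CKS}}]
\label{thm:resolvents}
Let $\beta$, $\beta^{-1}$ and $B=\beta^{-1}\alpha$ be bounded, and let $(\widetilde g,g)^\top\in K$.

{\rm(i)} For $z\in\CC_-\cap\cQ_B$,
\[
\Phi(A_{\alpha\beta}-z)^{-1}\Phi^*\binom{\widetilde g}{g}
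=P_K\frac1{\cdot-z}\binom{\widetilde g}{g-\chi_B^+\Theta_B(z)^{-1}(\widetilde g+S^*g)(z)}.
\]

{\rm(ii)} For $z\in\CC_+\cap\cQ_B$,
\[
\Phi(A_{\alpha\beta}-z)^{-1}\Phi^*\binom{\widetilde g}{g}
=P_K\frac1{\cdot-z}\binom{\widetilde g-\chi_B^-\widehat\Theta_B(z)^{-1}(S\widetilde g+g)(z)}{g}.
\]
The values at $z$ are those of the Hardy functions $\widetilde g+S^*g\in H^2_-(\cE)$ and $S\widetilde g+g\in H^2_+(\cE)$.
\end{theorem}

\begin{proof}
Apply $P_K$ to \eqref{exact} with $h=\Phi^*(\widetilde g,g)^\top$. The left-hand side does not change, since $\Phi u\in K$. If $z\in\CC_-$, the term $(\cdot-z)^{-1}(\chi_B^-\psi,0)^\top$ lies in $\fD_+$ and drops out, which gives (i). If $z\in\CC_+$, the term $(\cdot-z)^{-1}(0,\chi_B^+\psi)^\top$ lies in $\fD_-$ and drops out, which gives (ii).
\end{proof}

\section{Application: inner characteristic functions}
\label{sec:inner}

When the boundary values of $S$ are unitary, one component of the model suffices. Put
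\[
K_S:=H^2_+(\cE)\ominus SH^2_+(\cE),\qquad K_S^\dagger:=H^2_-(\cE)\ominus S^*H^2_-(\cE).
\]

\begin{corollary}
Suppose that $S(k)$ is unitary for almost all $k\in\R$. Then $h\mapsto(\Phi h)_-$ and $h\mapsto(\Phi h)_+$ are unitary maps from $\cH$ onto $K_S^\dagger$ and $K_S$. They transform $(A_{\alpha\beta}-z)^{-1}$, for $z\in\CC_-\cap\cQ_B$ and $z\in\CC_+\cap\cQ_B$ respectively, into
\[
f\mapsto\frac{f-\Theta_B(\cdot)\Theta_B(z)^{-1}f(z)}{\cdot-z}\qquad\text{and}\qquad
f\mapsto\frac{f-\widehat\Theta_B(\cdot)\widehat\Theta_B(z)^{-1}f(z)}{\cdot-z}.
\]
\end{corollary}

\begin{proof}
By \eqref{squares}, the maps $\fg\mapsto\fg_-$ and $\fg\mapsto\fg_+$ are now isometric, and they are clearly onto $L^2(\R,\cE)$. The first sends $\fD_+$, $\fD_-$ to $H^2_+(\cE)$, $S^*H^2_-(\cE)$, and hence $K$ to $K_S^\dagger$. The second sends them to $SH^2_+(\cE)$, $H^2_-(\cE)$, and hence $K$ to $K_S$. The formulae are \eqref{rows}, with $\psi$ taken from \eqref{exact}.
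\end{proof}

These are the operators of \cite[Theorems 7.2, 7.3]{CKS}, written without Riesz projections. For $L$ and $L^*$ they reduce to $f\mapsto(f-f(z))/(\cdot-z)$.

\end{document}
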